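\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{Algebraic and Liouvillian first integrals of a second order differential equation with singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By means of a normal form at high energy, we find all equations $\ddot x+p(t)x=qx^{-3}+g(t)x^m$, $q\ne0$, that have a first integral algebraic in the velocity, of any degree. Besides the equations with a Lie point symmetry there is exactly one family: $m=-7$ and $g$ is a quartic form in two solutions of the associated linear oscillator. Apart from five exponents and one Painlev\'e equation, a point symmetry is necessary even for a Liouvillian first integral. The results apply to time-dependent central forces, Bose-Einstein condensates and the planar Minkowski problem.
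\end{abstract}

\section{Introduction}

The object of this paper is to decide when the equation
\begin{equation}\label{main}
\ddot x+p(t)x=qx^{-3}+g(t)x^m
\end{equation}
can be integrated. Here $q\neq0$ and $m\in\R$ are constants, and $p$ and $g\not\equiv0$ are analytic functions. Some models that lead to \eqref{main} are recalled in Section \ref{sec-appl}.

For $g\equiv0$ one has the Ermakov-Pinney equation, which is solved \cite{Pinney} in terms of two independent solutions $u_1,u_2$ of
\begin{equation}\label{osc}
\ddot u+p(t)u=0.
\end{equation}
The case $m=1$ is of the same kind, and for $m=-3$ the two nonlinear terms merge. We assume throughout that $m\neq1,-3$. For $q=0$, the conditions for a quadratic invariant are surveyed by Conte \cite{Conte}. For the full equation, G\"ung\"or and Torres \cite{GT} showed that a Lie point symmetry exists precisely when
\begin{equation}\label{GTcond}
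g=g_0a^{-(m+3)/2},\qquad M(a):=\dddot a+4p\dot a+2\dot pa=0,
\end{equation}
that is, when $a$ is a quadratic form in $u_1,u_2$. The equation can then be made autonomous, and it has an Ermakov-Lewis invariant, which is quadratic in $\dot x$.

This leaves open whether other equations \eqref{main} are integrable. The classifications that we know of stop at degree two: see Lewis and Leach \cite{LL} for one-dimensional potentials, and Mitsopoulos and Tsamparlis \cite{MT} for central ones. Polynomial integrals of higher degree for time-dependent potentials were studied by Kozlov \cite{Kozlov}, and isolated solvable equations are tabulated in \cite{PZ}.

We work locally, near a generic value of $t$, with complex coefficients, and write $v=\dot x$. First integrals are understood to be nonconstant. An integral is \emph{algebraic in the velocity} if it is algebraic over the rational functions of $v$ whose coefficients are arbitrary meromorphic functions of $(t,x)$.

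\begin{thm}\label{thA}
Eq.~\eqref{main} has a first integral algebraic in the velocity if and only if one of the following holds:
\begin{enumerate}
\item[(i)] condition \eqref{GTcond} is satisfied;
\item[(ii)] $m=-7$ and $g=\sum_{i=0}^4g_iu_1^iu_2^{4-i}$ with constants $g_i$.
\end{enumerate}
In case (ii) there is an integral that is a polynomial of degree four in $\dot x$.
\end{thm}

In case (ii) a point symmetry exists only if the quartic form is a square. Monomial instances ($p=0$, with $g=t$ or $t^3$) belong to the tables of \cite{PZ}, and the family may have been noticed elsewhere. The main content of the theorem is that there is no other family, for any exponent and any degree.

Let $\M$ be the field of all meromorphic germs in $t$, and let $K=\M(x,x^m,v)$. A function is \emph{Liouvillian} if it lies in a field obtained from $K$ by finitely many algebraic extensions, integrals of closed 1-forms, and exponentials of such integrals. The dependence on $t$ is thus unrestricted. Put
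\begin{equation}\label{Pdef}
a=g^{-2/(m+3)},\qquad \tau=\int\frac{dt}{a},\qquad P=\tfrac14(2a\ddot a-\dot a^2)+pa^2 .
\end{equation}

\begin{thm}\label{thB}
Let $m\notin\{-7,-2,-1,0,2\}$. If $m=3$, assume that $P$ is not a nonconstant affine function of $\tau$. Then \eqref{main} has a Liouvillian first integral if and only if \eqref{GTcond} holds.
\end{thm}

Our method does not settle the Liouvillian question in the excluded cases. They are all covered by Theorem \ref{thA}.

The method combines averaging to all orders, in the manner of Kruskal \cite{Kruskal}, with the principle that integrability restricts monodromy, which goes back to Ziglin \cite{Ziglin} (see \cite{Casale} for a nonlinear version). No result of these papers is needed. Section \ref{sec2} gives the integrable equations. Section \ref{sec3} reduces the search for integrals to the field $K$. In Section \ref{sec4} we attach to the equation a family of formal Hamiltonians, and in Section \ref{sec5} their Poisson brackets prove Theorem \ref{thB} and most of Theorem \ref{thA}. The four remaining exponents are treated in Section \ref{sec6}, and Section \ref{sec-appl} contains the applications.

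\section{Equations with a quadratic or a quartic invariant}\label{sec2}

For any nonvanishing $a(t)$, the change of variables $\tau=\int dt/a$, $y=x/\sqrt a$ used in \cite{GT} preserves the form of \eqref{main} and the classes of integrals defined above. It replaces $p$ by $\frac14(2a\ddot a-\dot a^2)+pa^2$ and $g$ by $ga^{(m+3)/2}$. The choice $a=u_1^2$ makes $p=0$, and one can take $\tau=u_2/u_1$. The choice \eqref{Pdef} gives, after renaming $(\tau,y)$ as $(t,x)$,
\begin{equation}\label{norm}
\ddot x=f:=qx^{-3}+x^m-P(t)x .
\end{equation}
Differentiating \eqref{Pdef} gives $dP/d\tau=\frac12a^2M(a)$. So \eqref{GTcond} says that $P$ is constant. When $p=0$, it says that $g^{-2/(m+3)}$ is a polynomial of degree at most two.

Let $D=\partial_t+v\partial_x+f\partial_v$ and $s=(m+1)/2$. Twice the energy is
\begin{equation}\label{energy}
e=v^2+qx^{-2}-\frac{x^{2s}}{s}+Px^2,\qquad De=\dot Px^2,
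\end{equation}
with $2\log x$ in place of $x^{2s}/s$ if $m=-1$. For constant $P$ this is the Ermakov-Lewis invariant.

Now let $m=-7$. Then $D(x^3v)=3ex^2-2q-4Px^4$ and $D(x^4)=4x^3v$. It follows that
\begin{equation}\label{J}
J=6e^2-4\dot Px^3v-8qP+\ddot Px^4\quad\text{satisfies}\quad DJ=(\dddot P+16P\dot P)x^4 .
\end{equation}
Hence $J$ is a quartic first integral whenever
\begin{equation}\label{ell}
\dddot P+16P\dot P=0 .
\end{equation}
To express this in terms of $g$, pass to the form $p=0$. Then $g$ is replaced by $gu_1^{-4}$, so that (ii) becomes $g^{(5)}=0$. We have $a=\sqrt g$ and
\[
P=\frac{\ddot g}{4}-\frac{3\dot g^2}{16g},\qquad
\frac{d^2P}{d\tau^2}+8P^2=\frac18\bigl(2gg^{(4)}-2\dot g\dddot g+\ddot g^2\bigr).
\]
The derivative of the last expression with respect to $t$ is $gg^{(5)}/4$. So \eqref{ell} is equivalent to (ii). Since $D$ is divergence free, Jacobi's last multiplier then completes the integration by quadratures.

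This proves sufficiency in both theorems. The rest of the proof concerns necessity.

\section{The field of definition of a first integral}\label{sec3}

\begin{lemma}\label{field}
Suppose that \eqref{norm} has a first integral algebraic in $v$. If $m\ne-1$, it has one in $K$. If $m=-1$, either it has one in $K$, or $DG=\dot Px^2$ for some $G\in K$.
\end{lemma}

\begin{proof}
The coefficients of the minimal polynomial of an algebraic integral are annihilated by $D$, and they are not all constant. So there is an integral $F$ rational in $v$. Its expansion $F=\sum_{i\le N}F_i(t,x)v^i$ at $v=\infty$ satisfies
\[
\partial_xF_{i-1}=-\partial_tF_i-(i+1)fF_{i+1}.
\]
By induction, $F_i\in\M[x^{\pm1},x^m,\log x]$. A rational function whose Laurent coefficients lie in a subfield is rational over that subfield, so $F\in K(\log x)$.

Suppose $F\notin K$, and write it as a quotient of coprime polynomials in $\log x$ with monic denominator. The denominator divides its derivative, which has lower degree. Hence $D$ annihilates the denominator, and also the numerator. One of them has the form $k_n\log^nx+k_{n-1}\log^{n-1}x+\cdots$ with $n\geq1$. Then $Dk_n=0$, and $w=-k_{n-1}/(nk_n)\in K$ satisfies $Dw=v/x$. If $m=-1$, take $G=e+2\log x-2w$.

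If $m\ne-1$, no such $w$ exists. Solve \eqref{energy} for $v$, and expand $w$ at $x=0$ in real powers of $x$ with coefficients in $\M(e)$. Since $q\ne0$, we have $v^{-1}=O(x)$, and the equation for $w$ reads
\[
w_x+v^{-1}(w_t+\dot Px^2w_e)=x^{-1}.
\]
If the lowest exponent of $w$ is negative, that of the left side is less than $-1$. Otherwise it is greater than $-1$.
\end{proof}

The next lemma is the form of Singer's theorem \cite{Singer} obtained for rational vector fields in \cite{ACPW}. We repeat the short argument because our base field is different. A bar denotes algebraic closure.

\begin{lemma}\label{singer}
If \eqref{norm} has a Liouvillian first integral, there are 1-forms $\omega\ne0$ and $\alpha$ over $\bar K$ such that
\begin{equation}\label{affine}
\omega(D)=0,\qquad d\omega=\alpha\wedge\omega,\qquad d\alpha=0 .
\end{equation}
\end{lemma}

\begin{proof}
At the top of the tower take $\omega=dF$, $\alpha=0$. It suffices to descend from $\overline{L(\theta)}$ to $\bar L$, where $\theta$ is transcendental and $d\theta=\theta^\epsilon\vartheta$, with $\epsilon\in\{0,1\}$ and $\vartheta$ closed over $L$. Expand in decreasing fractional powers of $\theta$:
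\[
\omega=\theta^r\omega_r+\cdots,\qquad \alpha=\theta^l\alpha_l+\cdots .
\]
If $l>0$, then $\alpha_l\wedge\omega_r=0$ and $d\alpha_l=-\epsilon l\vartheta\wedge\alpha_l$, so $(\alpha_l,-\epsilon l\vartheta)$ solves \eqref{affine}. Otherwise $(\omega_r,\alpha_0-\epsilon r\vartheta)$ does, where $\alpha_0$ is the coefficient of $\theta^0$.
\end{proof}

\section{A normal form at high energy}\label{sec4}

At high energy the particle turns back where one term of the potential dominates the others. Write $e=v^2+c_0x^{2s_0}+c_1x^{2s_1}+Px^2$, with the dominant term first. We use two regimes:
\begin{align*}
\text{(I)}\quad&s>-1,\ s\ne0:&(s_0,c_0,s_1,c_1)&=(-1,\,q,\,s,\,-1/s),\\
\text{(II)}\quad&|s|>1:&(s_0,c_0,s_1,c_1)&=(s,\,-1/s,\,-1,\,q).
\end{align*}
In both, $\delta=\frac12(1-1/s_0)$ and $\delta_1=1-s_1/s_0$ are positive. Put $\beta_0=1-\delta$ and
\[
\eta=vx^{-s_0},\qquad\rho=\eta^2+c_0,\qquad w=x^{2s_0},
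\]
so that $e=\rho w+c_1w^{1-\delta_1}+Pw^{1-2\delta}$.

Let $\mathbb E$ be the algebraic closure of the field generated by $\M$, $\eta$ and the real powers of $\rho$. Let $\cS$ be the field of series $\sum f_\beta e^\beta$ with coefficients in $\mathbb E$ and real exponents, only finitely many of which exceed any given bound. The \emph{order} of a series is its largest exponent. The field $\cS$ is algebraically closed, being complete with divisible value group and algebraically closed residue field of characteristic zero. Solving for $w=(e/\rho)(1+\cdots)$ embeds $K$, and hence $\bar K$, in $\cS$. This amounts to using $(t,e,\eta)$ as coordinates.

Set $\{A,B\}=A_tB_e-A_eB_t$ and $X_A=\{A,\cdot\,\}$. Define $Y$ by $dY=2x^{s_0}dx$. The field $D$ spans the kernel of $d(2v\,dx-e\,dt)=-d(Y\,d\eta+e\,dt)$, so it is proportional to
\[
\nabla=\partial_\eta+X_Y .
\]
Since $dY/dw=w^{\beta_0-1}/s_0$, Lagrange's inversion formula gives
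\begin{equation}\label{Y}
Y=\frac1{s_0}\sum_{j,k\ge0}\frac{(-c_1)^j(-P)^k}{j!\,k!}\,\frac{\Gamma(b)}{\Gamma(\beta+1)}\,\rho^{-b}e^{\beta},
\end{equation}
where $\beta=\beta_0-j\delta_1-2k\delta$ and $b=\beta+j+k$. For $j+k\geq1$ the quotient of Gamma functions stands for $(\beta+1)\cdots(b-1)$. In regime (I) the term $j=k=0$ is $\log\rho-\log e$. We drop $\log\rho$, which does not affect $X_Y$, and count $\log e$ as a term of exponent $\beta_0=0$.

We now reduce the coefficients modulo $\eta$-derivatives. The odd function $\eta\rho^{-b}$ is the derivative of a multiple of $\rho^{1-b}$ unless $b=1$. For even functions, differentiating $\eta\rho^{-b}$ gives the relations
\begin{equation}\label{coh}
2bc_0[\rho^{-b-1}]=(2b-1)[\rho^{-b}].
\end{equation}
So for each class $\xi\in\R/\Z$, the functions $\rho^{-b}$ with $b\in\xi$ span a one-dimensional space modulo derivatives. Fix a generator $\phi_\xi$ among them, and let the number $[\rho^{-b}]$ be the coordinate of $\rho^{-b}$. By \eqref{coh},
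\begin{equation}\label{exact}
[\rho^{-b}]=0\iff b\in\{0,-1,-2,\dots\}\cup\{\tfrac32,\tfrac52,\dots\}.
\end{equation}
The functions $\phi_\xi$ and $\phi_*=\eta/\rho$ remain linearly independent over $\bar\M$ modulo $\partial_\eta\mathbb E$. This is Liouville's classical argument. Taking a trace and separating the classes reduces a primitive in $\mathbb E$ to the form $\rho^{-b}r(\eta)$ with $r$ rational, and $r$ can have finite poles only where $\rho=0$.

A term of \emph{type} $(j,k,n)$ is a multiple, by a function of $\eta$ alone, of
\[
We^{\beta(j,k,n)},\qquad \beta(j,k,n)=\beta_0-j\delta_1-(2k+n)\delta ,
\]
where $W$ is a monomial in $P,\dot P,\dots$ with $k$ factors carrying $n$ derivatives in all. The exponent decreases strictly in each of $j,k,n$. The bracket of terms of types $(j,k,n)$ and $(j',k',n')$ has type $(j+j',k+k',n+n'+1)$. If $A$ is a sum of such terms, $X_A$ lowers orders by at least $\delta$.

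\begin{lemma}\label{nf}
A formal change of the variables $(t,e)$, depending on $\eta$, brings $\nabla$ to the form
\begin{equation}\label{nform}
\nabla=\partial_\eta+\sum_\xi\phi_\xi X_{\cH_\xi}+\phi_*X_{\cH_*},
\end{equation}
where the $\cH$'s do not depend on $\eta$. Each $\cH_\xi$ is a sum of terms of types $(j,k,n)$ with $n$ even and $\beta(j,k,n)\in\xi$, whose numerical coefficients do not depend on $P$. The term of type $(j,k,0)$ is $T_{jk}e^\beta$, where
\begin{equation}\label{T}
T_{jk}=\frac{(-c_1)^j(-P)^k}{s_0\,j!\,k!}\,\frac{\Gamma(b)}{\Gamma(\beta+1)}\,[\rho^{-b}],
\end{equation}
except that the term $j=k=0$ is absent in regime (I).
\end{lemma}

\begin{proof}
Conjugation by the automorphism $\exp X_G$ of $\cS$ replaces $Y$ by
\[
\sum_{i\geq0}\frac{X_G^iY}{i!}-\sum_{i\geq0}\frac{X_G^iG_\eta}{(i+1)!}=Y-G_\eta+\{G,Y\}-\tfrac12\{G,G_\eta\}+\cdots .
\]
For $n=0,1,2,\dots$ in turn, choose $G$ so that $G_\eta$ removes the exact part of all terms with $n$ derivatives. The brackets only produce terms with more derivatives. Hence the process converges in $\cS$, and the terms with $n=0$ are the reductions of \eqref{Y}.

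At every stage, the coefficient of a term of $Y$ with exponent $\beta$ is a combination of functions $\rho^{-b}$ if $n$ is even, and of functions $\eta\rho^{-b}$ if $n$ is odd, with $b\equiv\beta$ modulo $\Z$. This holds for \eqref{Y}. It is preserved because the terms of $G$ have the opposite parity and each bracket raises $n$ by one.
\end{proof}

Any invariant object defined over $\cS$ turns out to be invariant under each of these Hamiltonians separately.

\begin{prop}\label{crit}
(a) If \eqref{norm} has a first integral in $K$, all brackets $\{\cH_\xi,\cH_{\xi'}\}$ vanish.

(b) Suppose that \eqref{norm} has a Liouvillian first integral and that some bracket $\{\cH_\xi,\cH_{\xi'}\}$ is not constant. Then there is a class $\xi_0$ such that the $\cH_\xi$ with $\xi\ne\xi_0$, together with all iterated brackets of the $\cH_\xi$ (for all $\xi$), are in involution.
\end{prop}

\begin{proof}
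Write \eqref{nform} as $\nabla=\partial_\eta+\sum\phi_iX_i$. We begin with an observation. Let $u$ be an element of $\cS$, or a pair of elements, such that
\[
\partial_\eta u=\sum\phi_iR_i(u).
\]
Suppose that the $R_i$ preserve independence of $\eta$, and that $R_i(u)-R_i(u')$ has lower order than $u-u'$ for every truncation $u'$ of $u$. Then $u$ does not depend on $\eta$, and all $R_i(u)$ vanish.

Indeed, let $he^\beta$ be the first term of $u$ that depends on $\eta$, and let $u'$ be the sum of the preceding terms. At order $\beta$, the equation expresses $\partial_\eta h$ as a combination of the $\phi_i$ over $\bar\M$. Their independence modulo derivatives forces $\partial_\eta h=0$, a contradiction. So $\partial_\eta u=0$, and then $R_i(u)=0$.

Applied to a first integral $F$, with $R_i=-X_i$, this gives $X_iF=0$ for all $i$. The $X_i$ are therefore pairwise proportional, which proves (a).

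For (b), take $\omega,\alpha$ from Lemma \ref{singer}, and let $\omega_0,\alpha_0$ be their restrictions to $\eta=\text{const}$. From now on $d$ and the Lie derivatives $L_i$ along $X_i$ act in the plane $(t,e)$. Let $(z_1,z_2)$ be $(t,\log e)$ in a suitable order. After rescaling $\omega$ and adjusting $\alpha$, we have $\omega_0=dz_2-\zeta\,dz_1$ with $\zeta$ of order at most $0$. The components $X_i^1,X_i^2$ in these coordinates have order at most $-\delta$, and
\begin{gather*}
L_i\omega_0=\chi_i\omega_0+R_i(\zeta)\,dz_1,\qquad \chi_i=\partial_2X_i^2-\zeta\partial_2X_i^1,\\
R_i(\zeta)=-X_i\zeta+\partial_1X_i^2-\zeta\partial_1X_i^1+\zeta\chi_i .
\end{gather*}
By \eqref{affine}, $L_\nabla\omega=\alpha(\nabla)\omega$. This gives $\alpha(\nabla)=\sum\phi_i\chi_i$ and $\partial_\eta\zeta=\sum\phi_iR_i(\zeta)$. By the observation, $\omega_0$ does not depend on $\eta$ and $L_i\omega_0=\chi_i\omega_0$. Since $\alpha$ is closed, $\partial_\eta\alpha_0=\sum\phi_i(d\chi_i-L_i\alpha_0)$. So $\alpha_0$ does not depend on $\eta$ either, and $L_i\alpha_0=d\chi_i$.

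These relations extend to the complex Lie algebra $\mathfrak g$ generated by the $\cH_\xi$. For $A\in\mathfrak g$ we have $L_A\omega_0=\chi_A\omega_0$ and $L_A\alpha_0=d\chi_A$, with $\chi_A$ of negative order. Hence $c_A=\chi_A-\alpha_0(X_A)$ is a constant. Put $u_A=\omega_0(X_A)$. Cartan's formula gives
\[
du_A=c_A\omega_0+u_A\alpha_0,\qquad
u_{\{A,B\}}=X_Au_B-\chi_Au_B=c_Bu_A-c_Au_B .
\]
In any two-dimensional subspace of $\mathfrak g$, choose a basis $A,B$ with $c_B=0$. Comparing orders in the second identity gives $c_Au_B=0$. So either $u_B=0$, or $c_A=c_B=0$ and $u_A/u_B$ is constant. In both cases $u_{\{A,B\}}=0$, and $u_A,u_B$ are linearly dependent.

Thus $\mathfrak n=\{A:u_A=0\}$ has codimension at most one in $\mathfrak g$ and contains all brackets. Its elements are in involution, because their vector fields are proportional. If $C$ is a nonconstant bracket of two $\cH_\xi$, then $A\in\mathfrak n$ if and only if $\{A,C\}=0$. If two different $\cH_\xi$ lay outside $\mathfrak n$, their brackets with $C$ would be nonzero and linearly dependent. This is impossible, since their exponents lie in different classes modulo $\Z$.
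\end{proof}

\section{Obstructions to integrability}\label{sec5}

In this section $\dot P\not\equiv0$. We rescale the Hamiltonians by nonzero constants when convenient. Every type that occurs in a bracket has $k\ge1$ and $n\geq1$.

\subsection{Non-integer exponents $m>-3$}

We use regime (I), with $\nu=(m+3)/2>0$. Then $\beta(j,k,n)=-j\nu-2k-n$. Let $d$ be the order of $\nu$ in $\R/\Z$, so that $3\le d\le\infty$. For $1\le j<d$, write $\cH_j$ for the Hamiltonian of class $-j\nu$. The first index of each of its terms is at least $j$.

Put $\lambda_j=j\nu$ and $\mu_j=j\nu-j+\frac32$. From \eqref{coh} and \eqref{T},
\begin{equation}\label{rec}
(k+1)(\mu_j+k)T_{j,k+1}=qP(\lambda_j+2k)(\lambda_j+2k+1)T_{jk}.
\end{equation}
For $T_{j1}$ we have $b=j-1-j\nu\notin\Z$. By \eqref{exact}, $T_{11}$ and $T_{21}$ are nonzero. If $d\ge4$, so is $T_{31}$, unless $\nu=1/6$, in which case $T_{41}\ne0$. For these values of $j$,
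\[
\cH_j=e^{-\lambda_j}\bigl(\mu_j+\lambda_j(\lambda_j+1)qPe^{-2}\bigr)+\text{terms of other types}.
\]
The leading term of $\{\cH_i,\cH_j\}$ has type $(i+j,1,1)$. Since $\mu_i(\lambda_j+1)-\mu_j(\lambda_i+1)=(j-i)(m+7)/4$, we obtain
\begin{equation}\label{brI}
\{\cH_i,\cH_j\}=\tfrac14\lambda_i\lambda_j(j-i)(m+7)\,q\dot P\,e^{-\lambda_i-\lambda_j-3}+\cdots .
\end{equation}
By Lemma \ref{field} and Proposition \ref{crit}(a), no integral is algebraic in $v$. If $d\ge4$, we have three Hamiltonians no two of which commute, and part (b) excludes Liouvillian integrals.

Let $d=3$, and suppose that a Liouvillian integral exists. Then $C=\{\cH_1,\cH_2\}$ commutes with $\cH_i$ for $i=1$ or $i=2$. Since $\mu_i\neq0$, the leading term of $\{\cH_i,C\}$ gives $\ddot P=0$. Types with $n>k$ now vanish. So the leading type of $\{\cH_i,C\}$ is $(i+3,2,2)$, and it is computed from the $T_{jk}$ with $j=1,2$ and $k\le2$. With $z=qPe^{-2}$, formula \eqref{rec} gives for these terms, up to additive constants,
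\begin{gather*}
\log\cH_j=-\lambda_j\bigl(\log e-\theta_jz-\tfrac12\psi_jz^2\bigr)+O(z^3),\\
\theta_j=\frac{\lambda_j+1}{\mu_j},\qquad \psi_j=\theta_j\,\frac{4\lambda_j+6-\lambda_j\theta_j}{\mu_j+1},\\
\log C=-(\lambda_1+\lambda_2+3)\log e+\Bigl(\lambda_1\theta_1+\lambda_2\theta_2+\frac{\psi_2-\psi_1}{\theta_2-\theta_1}\Bigr)z+O(z^2).
\end{gather*}
Hence $\{\cH_i,C\}=0$ requires the vanishing of
\[
N_i=\lambda_1(\theta_1-\theta_i)+\lambda_2(\theta_2-\theta_i)-3\theta_i+\frac{\psi_2-\psi_1}{\theta_2-\theta_1}.
\]
Expand in $\epsilon=1/\nu$. We find
\[
\theta_j=1+\bigl(1-\tfrac1{2j}\bigr)\epsilon+\cdots,\qquad \psi_j=3+5\bigl(1-\tfrac1{2j}\bigr)\epsilon+\cdots,
\]
and so $N_1=\frac52+O(\epsilon)$ and $N_2=\frac74+O(\epsilon)$. All these series have coefficients in $\Z[1/2]$. Since $d=3$, the numerator of $\epsilon$ is $3$. The series therefore converge 3-adically, and $N_1,N_2$ are 3-adic units. This is a contradiction.

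\subsection{Exponents $m<-3$, $m\neq-7$, and integers $m\geq3$}

We use regime (II), where $\beta_0=\frac12(1+1/s)\in(0,1)$. Let $r\geq2$ be the order of $1/s$ in $\R/\Z$, possibly infinite. It equals $2$ only for $s=\pm2$. Write $\cG_l$ for the Hamiltonian of class $\beta_0+l/s$. Its types satisfy $k+n/2-j\equiv l$ modulo $r$. Hence the types in $\{\cG_l,\cG_{l'}\}$ satisfy
\begin{equation}\label{sel}
k\ge1,\qquad n\text{ odd},\qquad k+\tfrac12(n-1)-j\equiv l+l'\pmod r .
\end{equation}
For $T_{jk}$ we have $2b=1+(2k-2j+1)/s$. By \eqref{exact}, the following terms are present:
\begin{itemize}
\item $e^{\beta_0}$, the leading term of $A=\cG_0$;
\item $qe^{-\beta_0}$, of type $(1,0,0)$, in $Z=\cG_{-1}$;
\item $Pe^{\beta_0-2\delta}$, of type $(0,1,0)$, in $B=\cG_1$, unless $s=-3$ or $s=3/2$;
\item a term of type $(0,l,0)$ in $\cG_l$, whenever $r$ does not divide $2l+1$.
\end{itemize}
The two exceptions are $m=-7$ and $m=2$, which are not considered here. So, up to a nonzero factor,
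\begin{equation}\label{brII}
C=\{A,B\}=\dot Pe^{2/s-1}+\cdots\ne0,
\end{equation}
and no integral is algebraic in $v$. Suppose that there is a Liouvillian integral.

Let first $m=3$, that is, $s=2$. If $\ddot P\not\equiv0$, then $C$ is not constant, and $\{C,\{A,C\}\}$ begins with a nonzero multiple of $\ddot P^2e^{-5/4}$. This contradicts Proposition \ref{crit}(b). Thus $P$ is affine, which is the case excluded in Theorem \ref{thB}.

For $s\ne2$, $C$ is not constant and Proposition \ref{crit}(b) applies. We shall use the following remark. If $\ddot P=0$, a term of type $(j,k,n)$ is a constant multiple of $P^{k-n}e^{\beta(j,k,n)}$. In a double bracket $n\ge2$. Hence \emph{a nonzero term of type $(0,k,2)$ in a double bracket cannot be cancelled}, because every other type with the same power of $P$ has a smaller exponent.

Let $r\ge3$. We claim that $\xi_0$ is the class of $B$. If $s=3$, then $B=P+O(e^{-1})$ and $\{B,C\}=-\frac13\dot P^2e^{-4/3}+\cdots\ne0$, as required. Otherwise consider $\{Z,B\}$. It has a nonzero term of type $(1,1,1)$, and all its other types with $j\ge1$ have smaller exponents. By \eqref{sel}, its types with $j=0$ have $k+(n-1)/2\ge r$. These also have smaller exponents, provided that
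\[
(r-1)(1-1/s)>1+1/s .
\]
This is clear for $s<-1$. It holds for the remaining values $s=\frac52,\frac72,4,\frac92,\dots$, because there $r\ge4$ and $s>2$. So $B$ commutes neither with $A$ nor with $Z$. The three classes are distinct, and the claim follows.

Consequently $A$ commutes with all brackets. The leading term of $\{A,C\}=0$ gives $\ddot P=0$. Take $l=2$ if $r\ne5$, and $l=3$ if $r=5$. Then $T_{0l}\ne0$ and $l<r$. The only contribution of type $(0,l,2)$ to $\{A,\{A,\cG_l\}\}$ comes from $e^{\beta_0}$ and $T_{0l}$, and it is nonzero. By the remark, this is a contradiction.

There remains $s=-2$. Here $A$ begins with $e^{1/4}$ and $B=Z$ begins with $qe^{-1/4}$. One of them commutes with $C$, so again $\ddot P=0$. With $z=c_0P^2e^{-3}$, formulas \eqref{coh} and \eqref{T} give, for the terms with $j=n=0$ and up to constant factors,
\[
A=e^{1/4}(1+\gamma z+\cdots),\quad B=Pe^{-5/4}(1+\gamma'z+\cdots),\quad\gamma=-\tfrac{21}{160},\quad\gamma'=\tfrac{195}{224}.
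\]
Their bracket is $-\frac14\dot Pe^{-2}\bigl(1+(3\gamma'-\gamma)z+\cdots\bigr)$. Hence $\{B,C\}$ has a nonzero term of type $(0,2,2)$. The term of type $(0,3,2)$ in $\{A,C\}$ is a nonzero multiple of $3\gamma'+7\gamma\ne0$. So neither bracket vanishes. This completes the proof of Theorem \ref{thB}.

\subsection{The exponent $m=-7$}

We keep the notation of regime (II). Now $r=3$, $Z=\cG_2$ and $\delta=\delta_1=\frac23$. By \eqref{sel}, the largest possible exponent in $\{A,Z\}$ is $-3$. It is attained by the types $(2,1,1)$, $(0,2,1)$ and $(0,1,3)$. Thus
\[
\{A,Z\}=(\gamma_1\dot P+\gamma_2P\dot P+\gamma_3\dddot P)e^{-3}+\cdots,
\]
with constants $\gamma_i$ that do not depend on $P$. Moreover $\gamma_2\ne0$, since $T_{02}\ne0$.

By \eqref{J} and Proposition \ref{crit}(a), this coefficient vanishes for every solution of \eqref{ell}. The initial values of $P$ and $\dot P$ are arbitrary, so $\gamma_1=0$ and $\gamma_2=16\gamma_3$. The coefficient is therefore a nonzero multiple of the left side of \eqref{ell}. An integral algebraic in $v$ forces it to vanish, which is case (ii).

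\section{The exponents $-1$, $2$, $-2$ and $0$}\label{sec6}

For these exponents $K=\M(x,v)$. We assume that there is an integral algebraic in $v$, and prove \eqref{GTcond}.

\subsection{The logarithmic potential}

Let $m=-1$, and suppose that $\dot P\not\equiv0$. By Lemma \ref{field}, there is a nonconstant $G\in K$ with $DG=\epsilon\dot Px^2$, where $\epsilon\in\{0,1\}$. The involution $\iota:(x,v)\mapsto(-x,-v)$ commutes with $D$. Replacing $G$ by $(G+\iota G)/2$, or possibly by $G\cdot\iota G$ when $\epsilon=0$, we may assume that $G$ is invariant. It is then rational in $\eta=xv$ and $h=\rho/x^2$, where $\rho=\eta^2+q$. In these variables
\[
D=\partial_t+\Bigl(h+1-\frac{P\rho}h\Bigr)\partial_\eta+\Bigl(\frac{2\eta h}\rho-2P\eta\Bigr)\partial_h .
\]
Expand $G=\sum_{n\le N}G_nh^n$, with $G_n\in\M(\eta)$ and $G_N\ne0$. After subtracting a constant, we may assume that $G_N$ is not constant if $N=0$. The coefficient of $h^n$ gives
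\[
\partial_\eta G_{n-1}+\Bigl(\partial_t+\partial_\eta+\frac{2n\eta}\rho\Bigr)G_n-P\bigl(\rho\partial_\eta+2(n+1)\eta\bigr)G_{n+1}=
\begin{cases}\epsilon\dot P\rho,&n=-1,\\0,&n\ne-1.\end{cases}
\]
The first term has no residues at the two zeros of $\rho$.

If $\epsilon=0$ or $N\geq-1$, the equation with $n=N+1$ gives $G_N=\phi(t)$, and the residues for $n=N$ give $N=0$. Then $G_{-1}=-\dot\phi\eta+\phi_1(t)$. The residues for $n=-1$ show that $G_{-1}$ vanishes at both zeros of $\rho$. So $\dot\phi=0$, a contradiction.

Hence $\epsilon=1$ and $N\le-2$, and $G_{-2}=\dot P(q\eta+\eta^3/3)+\phi_2(t)$. The residues for $n=-2$ show that $G_{-2}$ vanishes at both zeros of $\rho$. So $q\dot P=0$, again a contradiction.

\subsection{Invariant curves}

For $m=2$ we use \eqref{norm}. For $m=-2$ and $m=0$ we use the form with $p=0$, so that $f=qx^{-3}+g(t)x^m$. We study invariant curves through their Puiseux expansions, a technique developed for planar systems by Demina \cite{Demina}.

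By Lemma \ref{field} there is an integral in $\M(x,v)$. Its numerator or denominator gives a monic polynomial $Q\in\M(x)[v]$, of degree $N\geq1$, that divides $DQ$. Let $\Sigma$ be the sum of its roots $v=\varphi(t,x)$. Then
\begin{equation}\label{HJ}
DQ=-\Sigma_xQ,\qquad \varphi_t+\varphi\varphi_x=f .
\end{equation}
A root has no pole at a finite $x\ne0$, since $\varphi\varphi_x$ could not be balanced there. So the coefficients of $Q$ are Laurent polynomials in $x$.

At $x=0$ the only balance is $\varphi\sim c/x$ with $c^2=-q$. Further terms follow from $(\varphi^2)_x=2f-2\varphi_t$:
\begin{align}
m=2:\quad&\varphi=\frac cx+O(x),\label{r2}\\
m=0:\quad&\varphi=\frac cx+\frac{E}{2c}x+\frac gcx^2+O(x^3),\label{r0}\\
m=-2:\quad&\varphi^2=\frac{c^2}{x^2}-\frac{2g}x+E+\frac{2\dot g}cx+O(x^2).\label{rm2}
\end{align}
The function $E(t)$ and the sign of $c$ depend on the root. Let $\kappa$ be the sum of the constants $c$ over all roots.

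Let $m=2$. Put $X=x-P/2$ and $\psi=\varphi-\dot P/2$. In the variables $(t,X)$ we have $\psi_t+\psi\psi_X=X^2+O(1)$ at $X=\infty$. This forces $\psi=\pm\sqrt{2/3}\,X^{3/2}+O(X^{-1/2})$. So the constant term of $\Sigma$ is $N\dot P/2$. By \eqref{r2} it is zero, and $P$ is constant.

For $m=-2$ and $m=0$, every root is $O(x)$ at infinity, by \eqref{HJ}. Thus $\Sigma=\kappa/x+\Sigma_0(t)+\Sigma_1(t)x$. For $m=0$, \eqref{r0} gives $\Sigma_0=0$, and the absence of a term in $x^2$ gives $\kappa=0$. For $m=-2$, \eqref{rm2} gives $\Sigma_0=\kappa g/q$. Multiply $Q$ by a function $R(t)\neq0$ with $\dot R=\Sigma_1R$. Then
\begin{equation}\label{Q}
Q=Rv^N-\bigl(\dot Rx+R\Sigma_0+\kappa R/x\bigr)v^{N-1}+\cdots,\qquad DQ=\kappa x^{-2}Q .
\end{equation}

\subsection{The Kepler force}

Let $m=-2$. Put $z=x/v$ and $\tau=t-z$. Write the homogeneous component of $Q$ of degree $N-i$ in $(x,v)$ as $v^{N-i}S_i(t,\tau)$, $i\ge0$. Each $S_i$ is a Laurent polynomial in $z=t-\tau$, and $\partial_t+v\partial_x$ acts as $\partial_t$ at fixed $\tau$.

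By \eqref{Q}, $S_0$ and $S_1$ do not depend on $t$, so they are polynomials in $\tau$ with constant coefficients. Setting $z=0$ shows that $S_0=R(\tau)$, with $\deg R\le N$, and that $S_1(t)=-\kappa gR/q$. In degree $N-3$ we have
\begin{equation}\label{S3}
\partial_tS_3=z^{-2}\bigl[\kappa S_1(\tau)-g(t)\bigl(NR(\tau)+zR'(\tau)\bigr)\bigr].
\end{equation}
The residue at $t=\tau$ must vanish, so $NR\dot g+\dot Rg=0$. Hence
\[
g=\text{const}\cdot R^{-1/N}=g_0\prod_i(t-t_i)^{r_i},\qquad r_i<0,\quad\sum r_i\ge-1 .
\]
If $\kappa\ne0$, then $g=-qS_1/(\kappa R)$ is rational. So $1/g$ is affine and \eqref{GTcond} holds.

Let $\kappa=0$, so that $c$ takes its two values equally often. By \eqref{rm2}, the coefficient of $x$ in $\varphi$ and the constant term of $\varphi^3$ are, respectively,
\[
\frac E{2c}-\frac{g^2}{2c^3},\qquad 3\dot g-\frac{3gE}{2c}+\frac{g^3}{2c^3}.
\]
Summing over the roots gives $\sum E/(2c)=\Sigma_1=-N\dot g/g$, so the constant term of $\sum\varphi^3$ is $6N\dot g$. The coefficient of $x^{-1}$ in $\sum\varphi^2$ is $-2Ng$. Newton's identities now give the coefficients of $v^{N-2}x^{-1}$ and $v^{N-3}x^0$ in $Q$:
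\[
S_3=NR(t)g(t)z^{-1}+N(N-2)R(t)\dot g(t)+O(z).
\]
Therefore $\Theta=S_3-Ng(t)R(\tau)/z$ is a polynomial in $\tau$, and $\Theta(t,t)=-2NR\dot g$. By \eqref{S3},
\[
\partial_t\Theta=NR(\tau)g(t)\sum_i\frac{r_i}{(t-t_i)(\tau-t_i)} .
\]
Integrating in $t$ and then setting $\tau=t$, we find that
\[
2\dot g+\sum_i\frac{r_i}{t-t_i}\int\frac{g\,dt}{t-t_i}
\]
is a rational function. If $r_i\ne-1$, its multivalued part at $t_i$ begins with $(2r_i+1)g/(t-t_i)$. So each $r_i$ is $-1/2$ or $-1$. Then $g^{-2}$ is a polynomial of degree at most two, which is \eqref{GTcond}.

\subsection{The uniform force}

Let $m=0$. Choose $G$ with $\ddot G=g$, and put $X=x-G$, $V=v-\dot G$. Then $D=\partial_t+V\partial_X+q(X+G)^{-3}\partial_V$ and $DQ=0$. Expand $Q$ at $X=\infty$ into homogeneous components $V^{N-i}S_i(t,\tau)$, where now $z=X/V=t-\tau$.

As before, $S_0=R(\tau)$ and $S_1(\tau)$ are polynomials with constant coefficients, and $\deg R\le N$. By \eqref{Q}, $S_1(t)=NR\dot G-\dot RG$. In degree $N-5$ we have
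\[
\partial_tS_5=3qG(t)z^{-4}\bigl(NR(\tau)+zR'(\tau)\bigr)-qz^{-3}\bigl((N-1)S_1(\tau)+zS_1'(\tau)\bigr).
\]
The residue at $t=\tau$ gives $NR\dot g+3\dot Rg=0$. Thus $g=g_0y^{-3}$ with $y=R^{1/N}$, and we must show that $y^3\ddot y$ is constant. We may assume $\ddot y\not\equiv0$.

The functions $\ell=\dot y/y$ and $\varrho=\dot G-\ell G=S_1/(NR)$ are rational, and so is $\ddot y/y$. Differentiating $\dot G=\ell G+\varrho$ gives $g=(\ddot y/y)G+\dot\varrho+\ell\varrho$. Hence $G$ differs from $G_0=gy/\ddot y$ by a rational function.

If $g$ is not rational, then $\dot G_0-\ell G_0$ vanishes, being both rational and a rational multiple of $g$. So $G_0/y=g_0/(y^3\ddot y)$ is constant, as required.

If $g$ is rational, then $1/g$ is a polynomial of degree at most three, and $G$ is rational. So $g=\ddot G$ has no simple or double pole, and $1/g$ is the cube of an affine function. This contradicts $\ddot y\not\equiv0$. The proof of Theorem \ref{thA} is complete.

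\section{Applications}\label{sec-appl}

We return to three of the models for which integrable cases were constructed in \cite{GT}.

\subsection{Time-dependent central forces}

A particle of angular momentum $c\ne0$ under the radial force $g(t)x^m-p(t)x$ obeys \eqref{main} with $q=c^2$. For $p=0$ and $m=-2$ this is the Gyld\'en problem of two bodies with variable mass. The classical laws of Mestschersky,
\[
g=g_0(b_0+b_1t+b_2t^2)^{-1/2},
\]
admit a quadratic integral (see \cite{MT}). By Theorem \ref{thA}, no other analytic mass law gives the radial motion an integral algebraic in the velocity, even at a single nonzero value of the angular momentum.

On the other hand, the potential $g(t)/(6x^6)$ is integrable for every polynomial $g$ of degree at most four. With the energy $H=\frac12v^2+\frac12c^2x^{-2}+\frac16gx^{-6}$, put
\[
F=gH^2-\frac{\dot g}2Hxv+\frac{\ddot g}4Hx^2-\frac{\dot g^2}{48x^4}-\frac{\dddot g}{24}x^3v-\frac{c^2\ddot g}{12}+\frac{g^{(4)}}{96}x^4 .
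\]
The identities $DH=\frac16\dot gx^{-6}$, $D(xv)=2H+\frac23gx^{-6}$ and $D(x^3v)=6Hx^2-2c^2$ give $DF=g^{(5)}x^4/96$. The integral $F$ commutes with the angular momentum.

\subsection{Amplitude equations for Bose-Einstein condensates}

The amplitude of a standing wave of the Gross-Pitaevskii equation with nonzero current $c$ satisfies
\[
\ddot x+2(\mu-V(t))x=c^2x^{-3}+2h(t)x^3 ,
\]
where $t$ is the space variable, $V$ is the trap and $h\not\equiv0$ is the interaction strength. By Theorem \ref{thA}, an integral algebraic in $\dot x$ exists exactly when $M(h^{-1/3})=0$ with $p=2(\mu-V)$. By Theorem \ref{thB}, the only other pairs $(V,h)$ that could admit a Liouvillian integral are those with $P$ affine. These reduce to the Ermakov-Painlev\'e II equation \cite{Rogers}.

\subsection{The planar Minkowski problem}

Identity \eqref{J} also holds for $q=0$. The equation $\ddot x+x=g(t)x^{-7}$ of the planar $L_{-6}$ Minkowski problem therefore has a quartic first integral whenever
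\[
g=g_0+g_1\cos2t+g_2\sin2t+g_3\cos4t+g_4\sin4t>0 .
\]
Its coefficients are periodic in $t$, because $a=\sqrt g$ and $P$ are. For example, the equation
\[
\ddot x+x=(1+\varepsilon\cos4t)x^{-7},\qquad0<|\varepsilon|<1,
\]
is integrable, although it does not satisfy \eqref{GTcond}.

\begin{thebibliography}{99}

\bibitem{Pinney} E. Pinney, The nonlinear differential equation $y''+p(x)y+cy^{-3}=0$, Proc. Amer. Math. Soc. 1 (1950) 681.

\bibitem{Conte} R. Conte, Partial integrability of the anharmonic oscillator, arXiv:0812.1451.

\bibitem{GT} F. G\"ung\"or and P. J. Torres, Lie point symmetry analysis of a second order differential equation with singularity, arXiv:1612.07080.

\bibitem{LL} H. R. Lewis and P. G. L. Leach, A direct approach to finding exact invariants for one-dimensional time-dependent classical Hamiltonians, J. Math. Phys. 23 (1982) 2371--2374.

\bibitem{MT} A. Mitsopoulos and M. Tsamparlis, Integrable time-dependent central potentials, arXiv:2111.08624.

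\bibitem{Kozlov} V. V. Kozlov, Polynomial integrals of dynamical systems with one-and-a-half degrees of freedom, Math. Notes 45 (1989) 296--300.

\bibitem{PZ} A. D. Polyanin and V. F. Zaitsev, \emph{Handbook of Exact Solutions for Ordinary Differential Equations}, 2nd ed., Chapman \& Hall/CRC, 2003.

\bibitem{Kruskal} M. Kruskal, Asymptotic theory of Hamiltonian and other systems with all solutions nearly periodic, J. Math. Phys. 3 (1962) 806--828.

\bibitem{Ziglin} S. L. Ziglin, Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics I, Funct. Anal. Appl. 16 (1982) 181--189.

\bibitem{Casale} G. Casale, Morales-Ramis theorems via Malgrange pseudogroup, Ann. Inst. Fourier 59 (2009) 2593--2610.

\bibitem{Singer} M. F. Singer, Liouvillian first integrals of differential equations, Trans. Amer. Math. Soc. 333 (1992) 673--688.

\bibitem{ACPW} W. Aziz, C. Christopher, C. Pantazi and S. Walcher, Liouvillian integrability of vector fields in higher dimensions, arXiv:2512.15522.

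\bibitem{Demina} M. V. Demina, Novel algebraic aspects of Liouvillian integrability for two-dimensional polynomial dynamical systems, Phys. Lett. A 382 (2018) 1353--1360.

\bibitem{Rogers} C. Rogers, A novel Ermakov-Painlev\'e II system: $N+1$-dimensional coupled NLS and elastodynamic reductions, Stud. Appl. Math. 133 (2014) 214--231.

\end{thebibliography}

\end{document}
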